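\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\Cl}{\mathscr{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Extending Sobolev Functions with Partially Vanishing Traces
by Averaging Taylor Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of K.~Brewster, D.~Mitrea, I.~Mitrea and
M.~Mitrea: if $D\subseteq\overline\Omega$ is closed and $\Omega$ is locally an
$(\eps,\delta)$-domain near $\partial\Omega\setminus D$, then one linear
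operator extends $W^{k,p}_D(\Omega)$ boundedly to $W^{k,p}_D(\R^n)$ for all
$p\in[1,\infty]$. The extension is an integral of Taylor polynomials against a
smooth kernel, and its boundedness reduces to a first-order Poincar\'e
inequality. The proof does not invoke Jones' theorem, or any other extension
or approximation theorem on domains.
\end{abstract}

\section{Introduction}\label{S1}

An extension operator transfers questions about Sobolev functions on an open
set $\Omega\subseteq\R^n$ to the whole space. Such operators were constructed
for Lipschitz domains by A.P.~Calder\'on \cite{Cal} and E.M.~Stein \cite{St},
and by P.W.~Jones \cite{Jo} for the following larger class.

\begin{definition}\label{D1}
Let $\eps,\delta>0$. A nonempty open set $\Omega\subsetneq\R^n$ is an
{\tt $(\eps,\delta)$-domain} if any two distinct points $a,b\in\Omega$ with
$|a-b|<\delta$ are joined in $\Omega$ by a curve of length at most
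$|a-b|/\eps$, each point $z$ of which satisfies
\begin{equation}\label{cigar}
\dist(z,\partial\Omega)\geq\eps\,\frac{|z-a|\,|z-b|}{|a-b|}.
\end{equation}
\end{definition}

In mixed boundary problems the functions vanish on a closed set
$D\subseteq\overline\Omega$. For $k\in\mathbb N$ and $p\in[1,\infty]$ the
relevant space is
\begin{equation}\label{space}
W^{k,p}_D(\Omega):=\text{the closure in $W^{k,p}(\Omega)$ of }
\big\{\varphi|_\Omega:\ \varphi\in\Cl^\infty_c(\R^n),\
D\cap\supp\varphi=\emptyset\big\},
\end{equation}
where $\Omega=\R^n$ is allowed. Regularity of $\Omega$ is then needed only
near $\partial\Omega\setminus D$. This was formalized by K.~Brewster,
D.~Mitrea, I.~Mitrea and M.~Mitrea in \cite[Definition~3.4]{BMMM}. Write
$\rad(\Omega):=\inf_{a\in\Omega}\sup_{b\in\Omega_a}|a-b|$, where $\Omega_a$ is
the connected component of $\Omega$ containing $a$.

\begin{definition}\label{D2}
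A nonempty open set $\Omega\subsetneq\R^n$ is {\tt locally an
$(\eps,\delta)$-domain near} $N\subseteq\partial\Omega$ if there are
$\varkappa,r>0$ and an at most countable, locally finite family $\{O_j\}$ of
open sets, with bounded overlap, such that:
\begin{enumerate}
\item[(a)] for each $j$ there is an $(\eps,\delta)$-domain $\Omega_j$ with
$\rad(\Omega_j)>\varkappa$ and $O_j\cap\Omega=O_j\cap\Omega_j$;
\item[(b)] each ball $B(\xi,r)$ with $\xi\in N$ lies in some $O_j$.
\end{enumerate}
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Extension Theorem]\label{main}
Let $D\subseteq\overline\Omega$ be closed, let $\Omega$ be locally an
$(\eps,\delta)$-domain near $\partial\Omega\setminus D$, and let
$m\in\mathbb N$. There is a linear operator $\Ext$, taking each
$u\in L^1_{loc}(\Omega)$ to a measurable function on $\R^n$ with
$(\Ext u)|_\Omega=u$, such that
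\begin{equation}\label{goal}
\Ext:W^{k,p}_\Sigma(\Omega)\longrightarrow W^{k,p}_\Sigma(\R^n)
\quad\text{boundedly}
\end{equation}
whenever $1\leq k\leq m$, $1\leq p\leq\infty$, and $\Sigma$ is a closed set
with $D\cap\partial\Omega\subseteq\Sigma\subseteq\overline\Omega$. The norm of
\eqref{goal} is bounded in terms of $n,m,\eps,\delta,\varkappa,r$ alone.
\end{theorem}

The choice $m=k$, $\Sigma=D$ gives the main theorem of \cite{BMMM}
(Theorem~1.3 there). Theorem~\ref{main} also contains its general form
\cite[Theorem~3.7]{BMMM} and its semi-universal form
\cite[Theorem~3.9]{BMMM}, the latter with $p=1$ added. Local finiteness and
bounded overlap of $\{O_j\}$ will not be used.

The proof in \cite{BMMM} starts from Jones' theorem, which rests on two
Whitney decompositions, a reflection of cubes, chains of cubes, and an
approximation theorem. It then tracks supports through Jones' construction and
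glues the operators of the $\Omega_j$ by a partition of unity. The
semi-universal form needs the variant of Jones' theorem due to M.~Christ
\cite{Ch}. M.~Egert, R.~Haller-Dintelmann and J.~Rehberg \cite{EHR} obtain
preservation of the vanishing trace by potential theory, with the local
extension operators taken as given. S.~Bechtel, R.M.~Brown, R.~Haller and
P.~Tolksdorf \cite{BBHT} avoid localization by reworking Jones' reflections
and chains. For $D\subseteq\partial\Omega$ and $p<\infty$ they reach a wider
class of domains, which we do not treat.

Here the extension is given, outside $\overline\Omega$, by the formula
\begin{equation}\label{formula}
\Ext u(x)=\eta(x)\int_\Omega K(x,y)\,T^m_yu(x)\,dy.
\end{equation}
In it, $T^m_yu$ is the Taylor polynomial of $u$ at $y$, $\eta$ is a cutoff
near $\partial\Omega\setminus D$, and $K(x,\cdot)$ is a smooth probability
density. This density is carried by points of $\Omega$ whose distances to $x$
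and to $\partial\Omega$ are both comparable to $\dist(x,\partial\Omega)$. Two
observations make the proof short.

First, the $y$-gradient of a Taylor polynomial involves only derivatives of
one order. Hence a scalar, first-order Poincar\'e inequality bounds every
derivative of \eqref{formula} pointwise, and no comparison of polynomials
along chains is needed. Second, because we use degree $m$ rather than $m-1$,
Taylor's theorem shows that test functions have extensions of class $\Cl^m$.
This settles at once the matching across $\partial\Omega$ and the case
$p=\infty$, where the argument of \cite{BMMM} has a gap (see
Remark~\ref{Rinf}). Besides basic real analysis, the only result we quote is
the existence of a regularized distance.

The ingredients have a long history. Blending Taylor polynomials, and
differentiating them in the base point, go back to H.~Whitney
\cite{Wh1,Wh2}. J.~Gudayol \cite{Gu} replaced Whitney's partition of unity by
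an integral kernel in order to extend jets from compact sets. Averaged Taylor
polynomials are due to S.L.~Sobolev (see \cite{DS}), and Stein's operator also
uses the regularized distance. Sampling $u$ well inside $\Omega$ at the scale
of $x$ is Jones' idea, and Lemma~\ref{Lgeo} is a form of his geometric lemmas.
The cutoff $\eta$ and the role of supports come from \cite{BMMM}, and a single
global construction, checked on regular functions first, appears in
\cite{BBHT}. What we contribute is the operator \eqref{formula} and the
resulting argument.

In \S\,\ref{S2} we derive the Poincar\'e inequality from Definition~\ref{D2}.
In \S\,\ref{S3} we construct $K$ and prove Theorem~\ref{main}.

\section{A Poincar\'e inequality in locally $(\eps,\delta)$-domains}\label{S2}

We keep the hypotheses of Theorem~\ref{main} and write
\[
N:=\partial\Omega\setminus D,\qquad d(x):=\dist(x,\partial\Omega),
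\]
with the convention $\dist(x,\emptyset)=\infty$. Decreasing the parameters in
Definition~\ref{D2} only weakens it, so we assume that $\eps\leq1$ and
$\delta=\varkappa=r\leq1$. The letter $C$ denotes constants depending only on
$n,m,\eps,r$, and $|\nabla^ju|:=\sum_{|\gamma|=j}|\partial^\gamma u|$.

By \cite[Chapter~VI, Theorem~2]{St}, applied to the closed set
$\partial\Omega$, there is a function
$\Delta\in\Cl^\infty(\R^n\setminus\partial\Omega)$, the {\tt regularized
distance}, such that
\begin{equation}\label{reg}
c_0^{-1}d\leq\Delta\leq c_0\,d,\qquad
|\partial^\alpha\Delta|\leq c_\alpha\,d^{\,1-|\alpha|}\quad\text{for all }\alpha,
\end{equation}
where $c_0\geq1$ depends only on $n$, and $c_\alpha$ only on $n$ and $\alpha$.
We fix
\begin{equation}\label{const}
\lambda:=12c_0^4/\eps,\qquad\mu:=3\lambda/\eps,\qquad r_0:=\eps r/(8\lambda).
\end{equation}
For $x\in\R^n$ and $t,\nu>0$, consider the regions
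\begin{equation}\label{region}
S_\nu(x,t):=\{y\in\Omega:\ |x-y|<\nu t,\ \ d(y)>t/\nu\},
\end{equation}
which increase with $\nu$. The next lemma is the only place where
Definition~\ref{D2} is used.

\begin{lemma}\label{Lgeo}
Suppose that $\dist(x,N)<r_0$, $0<t<r_0$, and $d(x)\leq t$. Then:
\begin{enumerate}
\item[(i)] $S_{4/\eps}(x,t)$ contains a ball of radius $\eps t/4$;
\item[(ii)] any two points of $S_\lambda(x,t)$ are joined in $S_\mu(x,t)$ by a
curve of length at most $\mu t$.
\end{enumerate}
Moreover, $N$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Choose $\xi\in N$ with $|x-\xi|<r_0$, and $j$ with $B(\xi,r)\subseteq O_j$.
The sets $\Omega$ and $\Omega_j$ agree in $B(\xi,r)$, hence so do their
boundaries, and both boundaries contain $\xi$. Therefore
$d=\dist(\cdot,\partial\Omega_j)$ on $B(\xi,r/2)$. Since
$(\mu+1)r_0\leq r/2$, we conclude that
\begin{equation}\label{local}
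\text{in $B(x,\mu t)$, the sets $\Omega$ and $\Omega_j$ agree and }
d=\dist(\cdot,\partial\Omega_j).
\end{equation}

For (i), take $a\in\Omega\cap B(x,2t)$. As $2t<r<\rad(\Omega_j)$, the
component of $a$ in $\Omega_j$ contains a point $b$ with $|a-b|=2t$. The curve
joining $a$ to $b$ in $\Omega_j$ given by Definition~\ref{D1} contains a point
$z$ with $|z-a|=t$, and thus $|z-b|\geq t$ and $|z-x|<3t$. By \eqref{cigar}
and \eqref{local}, $z\in\Omega$ and $d(z)\geq\eps t/2$. Hence
$B(z,\eps t/4)\subseteq S_{4/\eps}(x,t)$.

For (ii), let $a,b\in S_\lambda(x,t)$ be distinct. Then $|a-b|<2\lambda t<r$,
and Definition~\ref{D1} joins them in $\Omega_j$ by a curve of length less
than $2\lambda t/\eps$. This curve lies in $B(x,\mu t)$, so \eqref{local}
applies to it. Let $z$ be one of its points, with $|z-b|\geq|a-b|/2$, say.
Then \eqref{cigar} gives $|z-a|\leq2d(z)/\eps$, whence
\[
t/\lambda<d(a)\leq d(z)+|z-a|\leq3d(z)/\eps.
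\]
Thus $z\in S_\mu(x,t)$.

Finally, (i) applies to every $x\in N$ and all small $t$, and the ball it
provides misses $N$. So no point of the Borel set $N$ is a point of density of
$N$, and $N$ is a null set by Lebesgue's density theorem.
\end{proof}

From now on we work on the open set
\begin{equation}\label{V}
V:=\{x\in\R^n\setminus\overline\Omega:\ \dist(x,N)<r_0\},
\end{equation}
and abbreviate $S_\nu(x):=S_\nu(x,d(x))$. Lemma~\ref{Lgeo} applies to each
$x\in V$ with $t=d(x)$. A segment from $x\in V$ to $y\in\Omega$ meets
$\partial\Omega$, so
\begin{equation}\label{comp}
\max\{d(x),d(y)\}\leq|x-y|<\nu\,d(x)<\nu^2d(y)
\qquad\text{for }x\in V,\ y\in S_\nu(x).
\end{equation}
Define the averages
\begin{equation}\label{A}
\mathcal Ag(x):=d(x)^{-n}\int_{S_{2\mu}(x)}|g(y)|\,dy,\qquad x\in V.
\end{equation}
By \eqref{comp}, the kernel $d(x)^{-n}{\bf 1}_{S_{2\mu}(x)}(y)$ has integral
at most $C$ in $y$ for fixed $x$, and also in $x$ for fixed $y$. H\"older's
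inequality and Fubini's theorem (Schur's test) therefore give
\begin{equation}\label{schur}
\|\mathcal Ag\|_{L^p(V)}\leq C\|g\|_{L^p(\Omega)},\qquad1\leq p\leq\infty.
\end{equation}

\begin{lemma}[Poincar\'e inequality]\label{Lpoin}
For each $x\in V$ and $f\in\Cl^1(\R^n)$ there is a number $c$ such that
\begin{equation}\label{poin}
\int_{S_\lambda(x)}|f-c|\,dy\leq C\,d(x)\int_{S_{2\mu}(x)}|\nabla f|\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Put $t:=d(x)$ and $\rho:=t/(2\mu)$. Let $I$ be the integral on the right, and
let $f_\rho(z)$ be the mean of $f$ over $B(z,\rho)$. This ball lies in
$S_{2\mu}(x)$ whenever $z\in S_\mu(x)$. Hence $|\nabla f_\rho|\leq Ct^{-n}I$
on $S_\mu(x)$. If $c$ is any value taken by $f_\rho$ on $S_\lambda(x)$,
Lemma~\ref{Lgeo}(ii) yields $|f_\rho-c|\leq Ct^{1-n}I$ on $S_\lambda(x)$, a
set of measure at most $Ct^n$. Also, for $|h|<\rho$,
\[
\int_{S_\lambda(x)}|f(y+h)-f(y)|\,dy
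\leq\rho\int_0^1\!\!\int_{S_\lambda(x)}|\nabla f(y+sh)|\,dy\,ds\leq\rho I.
\]
Averaging in $h$ gives $\int_{S_\lambda(x)}|f_\rho-f|\leq\rho I$, and
\eqref{poin} follows.
\end{proof}

\section{Extension of Sobolev functions with partially vanishing traces}
\label{S3}

We first construct the kernel. Let $L:=4c_0^2/\eps$, and fix a smooth function
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,L]$ and to $0$ on $[2L,\infty)$.
For $x\in V$ and $y\in\Omega$ set
\begin{equation}\label{K}
w(x,y):=\chi\Big(\frac{|x-y|}{\Delta(x)}\Big)\,
\chi\Big(\frac{\Delta(x)}{\Delta(y)}\Big),\qquad
K(x,y):=\frac{w(x,y)}{\int_\Omega w(x,z)\,dz}.
\end{equation}

\begin{lemma}\label{LK}
The function $K$ is smooth on $V\times\Omega$. Locally uniformly in $x$, the
function $K(x,\cdot)$ is compactly supported in $\Omega$. It has integral $1$,
and for $|\alpha|,|\beta|\leq m$,
\begin{equation}\label{Kest}
|\partial_x^\alpha\partial_y^\beta K(x,y)|
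\leq C\,d(x)^{-n-|\alpha|-|\beta|}\,{\bf 1}_{S_\lambda(x)}(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $t:=d(x)$. By \eqref{reg}, on the support of $w$ we have
$|x-y|\leq2Lc_0t$ and $d(y)\geq t/(2Lc_0^2)$. As $\lambda=3Lc_0^2$, these
inequalities confine $y$ to a compact subset of $S_\lambda(x)$. There $|x-y|$,
$\Delta(x)$ and $\Delta(y)$ are all comparable to $t$, by \eqref{comp}. So
\eqref{reg} and the chain rule give
$|\partial_x^\alpha\partial_y^\beta w|\leq Ct^{-|\alpha|-|\beta|}$, and
therefore $|\partial_x^\alpha\int_\Omega w\,dz|\leq Ct^{n-|\alpha|}$. On the
other hand $w(x,\cdot)=1$ on $S_{4/\eps}(x)$, so
$\int_\Omega w\,dz\geq t^n/C$ by Lemma~\ref{Lgeo}(i). Now use the quotient
rule.
\end{proof}

For smooth $u$, let
$T^j_yu(x):=\sum_{|\gamma|\leq j}\partial^\gamma u(y)(x-y)^\gamma/\gamma!$,
with $T^j_yu:=0$ if $j<0$. We have
$\partial_x^\beta T^j_yu=T^{j-|\beta|}_y(\partial^\beta u)$. Differentiation
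in the base point produces a telescoping sum, which leaves
\begin{equation}\label{tele}
\partial_{y_i}\big[T^j_yu(x)\big]
=\sum_{|\gamma|=j}\partial_i\partial^\gamma u(y)\,\frac{(x-y)^\gamma}{\gamma!}.
\end{equation}
For $x\in V$ define
\begin{equation}\label{F}
Fu(x):=\int_\Omega K(x,y)\,T^m_yu(x)\,dy
=\int_\Omega u(y)\sum_{|\gamma|\leq m}\frac{(-1)^{|\gamma|}}{\gamma!}\,
\partial_y^\gamma\big[K(x,y)(x-y)^\gamma\big]\,dy.
\end{equation}
The last expression defines $Fu\in\Cl^\infty(V)$ for every
$u\in L^1_{loc}(\Omega)$.

\begin{lemma}[Pointwise estimates]\label{LF}
Let $\varphi\in\Cl_c^\infty(\R^n)$, $x\in V$, and $|\alpha|=j\leq m$. Then
\begin{align}
|\partial^\alpha F\varphi(x)|&\leq C\,\mathcal A(|\nabla^j\varphi|)(x),
\label{F1}\\
|\partial^\alpha(F\varphi-\varphi)(x)|&\leq C_\varphi\,d(x)^{m+1-j},
\label{F2}
\end{align}
where $C_\varphi$ may depend on $\varphi$ but not on $x$.
\end{lemma}

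\begin{proof}
Put $t:=d(x)$. To prove \eqref{F1}, split $T^m_y\varphi$ into
$T^{j-1}_y\varphi$ and the terms with $j\leq|\gamma|\leq m$.

For a term of the second kind, write $\gamma=\sigma+\tau$ with $|\sigma|=j$
and integrate by parts. Up to a constant factor, its contribution to
$\partial^\alpha F\varphi(x)$ is
\[
\int_\Omega\partial_x^\alpha\partial_y^\tau\big[K(x,y)(x-y)^\gamma\big]\,
\partial^\sigma\varphi(y)\,dy.
\]
Since $|\alpha|+|\tau|=|\gamma|$, the first factor is at most
$Ct^{-n}{\bf 1}_{S_\lambda(x)}(y)$ in absolute value, by \eqref{Kest}. So this
contribution obeys \eqref{F1}.

By Leibniz's formula, the contribution of $T^{j-1}_y\varphi$ is
\[
\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta
\int_\Omega\partial_x^\beta K(x,y)\,f_\beta(y)\,dy,\qquad
f_\beta(y):=T_y^{|\beta|-1}(\partial^{\alpha-\beta}\varphi)(x).
\]
The term $\beta=0$ is absent because $T^{j-1}_y\varphi$ has degree less than
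$j$. For $\beta\neq0$ we have $\int_\Omega\partial_x^\beta K(x,y)\,dy=0$, so
any constant may be subtracted from $f_\beta$. Moreover, \eqref{tele} gives
$|\nabla f_\beta|\leq Ct^{|\beta|-1}|\nabla^j\varphi|$ on $S_{2\mu}(x)$. Thus,
by \eqref{Kest} and Lemma~\ref{Lpoin},
\[
\Big|\int_\Omega\partial_x^\beta K(x,y)\,f_\beta(y)\,dy\Big|
\leq Ct^{-n-|\beta|}\int_{S_\lambda(x)}|f_\beta-c|\,dy
\leq Ct^{-n}\int_{S_{2\mu}(x)}|\nabla^j\varphi|\,dy.
\]
This proves \eqref{F1}.

For \eqref{F2}, write
$(F\varphi-\varphi)(x)=\int_\Omega K(x,y)\,[T^m_y\varphi(x)-\varphi(x)]\,dy$.
By Taylor's theorem in $\R^n$, an $x$-derivative of order $i\leq m$ of the
bracket is bounded by $C_\varphi|x-y|^{m+1-i}$. Leibniz's formula and
\eqref{Kest} now give \eqref{F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eta$ be the mollification, at scale $r_0/4$, of the characteristic
function of $\{\dist(\cdot,N)<r_0/2\}$. Then $\eta=1$ near $N$,
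$\supp\eta\subseteq\{\dist(\cdot,N)<r_0\}$, and $|\partial^\alpha\eta|\leq C$
for $|\alpha|\leq m$. For $u\in L^1_{loc}(\Omega)$ define
\begin{equation}\label{E}
\Ext u:=u\ \text{ in }\Omega,\qquad\Ext u:=\eta\,Fu\ \text{ in }V,\qquad
\Ext u:=0\ \text{ elsewhere}.
\end{equation}
(If $N=\emptyset$, then $V=\emptyset$, $\eta=0$, and this is extension by
zero.)

Fix $k,p,\Sigma$ as in the statement, and note that
$\partial\Omega\subseteq N\cup\Sigma$. Consider first $u=\varphi|_\Omega$,
where $\varphi\in\Cl_c^\infty(\R^n)$ and $\Sigma\cap\supp\varphi=\emptyset$.
Let $v$ equal $\varphi$ on $\overline\Omega$ and $\Ext u$ off
$\overline\Omega$. Then $v$ and $\Ext u$ can differ only on the null set $N$.

\smallskip\noindent
{\it Step 1: $v\in\Cl^m(\R^n)$.} The function $(1-\eta)\varphi$ vanishes near
$N\cup\Sigma$, hence near $\partial\Omega$. Consequently
\[
v=\eta\varphi+{\bf 1}_\Omega\,(1-\eta)\varphi+R,
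\]
where the first two terms are smooth on $\R^n$, and $R$ equals
$\eta(F\varphi-\varphi)$ in $V$ and $0$ elsewhere. The support condition on
$\eta$ makes $R$ smooth off $\partial\Omega$. Let $R_\alpha$ equal
$\partial^\alpha R$ off $\partial\Omega$ and $0$ on $\partial\Omega$. By
\eqref{F2}, and since $d\leq1$ on $V$,
\[
|R_\alpha(x)|\leq C_\varphi|x-z|^{m+1-|\alpha|}\qquad
\text{for }x\in\R^n,\ z\in\partial\Omega,\ |\alpha|\leq m.
\]
Thus at each point of $\partial\Omega$ the function $R_\alpha$ is continuous
if $|\alpha|\leq m$, and has zero differential if $|\alpha|<m$. It follows
that $R\in\Cl^m(\R^n)$, with $\partial^\alpha R=R_\alpha$.

\smallskip\noindent
{\it Step 2: $v\in W^{k,p}_\Sigma(\R^n)$.} If $v(x)\neq0$, then either
$x\in\overline\Omega\cap\supp\varphi$, or $x\in V$ and $S_\lambda(x)$ meets
$\supp\varphi$. In both cases, as $\Sigma\subseteq\overline\Omega$,
\[
\dist(x,\supp\varphi)\leq\lambda\dist(x,\overline\Omega)
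\leq\lambda\min\{r_0,\dist(x,\Sigma)\}.
\]
So $x$ stays in a bounded set, and
$(1+\lambda)\dist(x,\Sigma)\geq\dist(\Sigma,\supp\varphi)>0$. Therefore
$\supp v$ is compact and disjoint from $\Sigma$. The mollifications of $v$ at
small scales are then test functions supported in a fixed compact set disjoint
from $\Sigma$. By Step~1 they converge to $v$ uniformly, together with all
derivatives of order at most $m$. Hence they converge in $W^{k,p}(\R^n)$, also
when $p=\infty$.

\smallskip\noindent
{\it Step 3: the norm estimate.} The function $v$ vanishes near each point
outside $\overline\Omega\cup V$. It also vanishes near
$\partial\Omega\setminus N\subseteq\Sigma$, and $N$ is a null set. So
\eqref{F1} and \eqref{schur} give
\begin{equation}\label{norm}
\|\Ext u\|_{W^{k,p}(\R^n)}
\leq\|u\|_{W^{k,p}(\Omega)}+\|\eta F\varphi\|_{W^{k,p}(V)}
\leq C\|u\|_{W^{k,p}(\Omega)}.
\end{equation}

\smallskip\noindent
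{\it Step 4: passage to the limit.} By \eqref{space}, any
$u\in W^{k,p}_\Sigma(\Omega)$ is the limit in $W^{k,p}(\Omega)$ of functions
$u_i$ of the kind just treated. By Step~2 and \eqref{norm}, the sequence
$\Ext u_i$ converges in $W^{k,p}_\Sigma(\R^n)$. Its limit is $\Ext u$, because
$\Ext u_i\to\Ext u$ in $L^p(\Omega)$ and, by \eqref{F}, pointwise outside
$\Omega$. Hence $\Ext u\in W^{k,p}_\Sigma(\R^n)$, and it satisfies
$\|\Ext u\|_{W^{k,p}(\R^n)}\leq C\|u\|_{W^{k,p}(\Omega)}$.
\end{proof}

We close by explaining why polynomials of degree $k-1$ do not suffice at the
endpoint.

\begin{remark}\label{Rinf}
By \eqref{space}, the elements of $W^{k,\infty}_D(\R^n)$ are of class $\Cl^k$.
The proof in \cite{BMMM} places the extension in this space by mollifying it.
This fails for Jones' operator $\Lambda_k$, which uses polynomials of degree
$k-1$. Indeed, let $\Omega$ be a half-space with $0\in\partial\Omega$, let
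$D=\emptyset$ and $k=1$, and let $u$ be the restriction of a test function
equal to $x_1$ near $0$. Then $\partial_1\Lambda_1u=1$ in $\Omega$ near $0$,
while $\Lambda_1u$ is constant near the center of each small exterior Whitney
cube. So $\Lambda_1u\notin W^{1,\infty}_\emptyset(\R^n)$. Theorem~\ref{main}
shows that the statement of \cite[Theorem~1.3]{BMMM} is nevertheless true for
$p=\infty$.
\end{remark}

\end{document}
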